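\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage[left=3.5cm, right=3.5cm]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Fil}{Fil}

\begin{document}
\title{Uniform Galois descent for higher Brauer groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $X$ be a smooth projective variety over a number field $k$. The map $Br^m(X)\to Br^m(\Xb)^{G_k}$ is known to have finite cokernel. We bound this cokernel by a power of the product of the bad primes, with constants depending only on $[k:\Q]$ and on the dimension and degree of $X$. We also bound the classes that become invariant over a finite extension of $k$: uniformly in $X$ for extensions of bounded degree, and polynomially in the degree for fixed $X$. Neither the Tate conjecture nor the standard conjectures are assumed.
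\end{abstract}

\vspace{5mm}

\noindent The higher Brauer groups of a smooth projective variety $X$ are the \'etale motivic cohomology groups $Br^m(X)=H^{2m+1}_L(X,\Z(m))$; the case $m=1$ is the Brauer group. Over a number field $k$, the group $Br^m(\Xb)^{G_k}$ is expected to be finite, and this is a strong form of the Tate conjecture. For $m=1$ it holds for abelian varieties and K3 surfaces \cite{SZ}. For abelian varieties and any $m$ it reduces to the Hodge conjecture, by \cite{CM} and the recently announced proof of the Mumford--Tate conjecture \cite{Op}. One also expects uniformity in families, as in V\'arilly-Alvarado's conjecture for K3 surfaces \cite{VA}. Such uniformity is known for K3 surfaces and abelian varieties of CM type \cite{OS}, and for the $\ell$-primary part in one-parameter families satisfying the Tate conjecture \cite{CC}.

The main theorem available for \emph{all} $X$ concerns Galois descent. Colliot-Th\'el\`ene and Skorobogatov \cite{CTS} for $m=1$, and Diaz \cite{Di} for every $m$, proved that the cokernel of
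\begin{equation}\label{res} Br^m(X)\longrightarrow Br^m(\Xb)^{G_k}\end{equation}
is finite. Both proofs pass through a discriminant of the lattice of algebraic cycles. This discriminant is hard to compute and is unbounded on the geometric fibres of a typical family. For $m>1$ no estimate is given in \cite{Di}, where the standard conjectures are named as the obstacle.

Our first result is an estimate in which no such discriminant appears. Say that $X$ has \emph{type $(d,\delta)$} if it is a smooth, geometrically connected, closed subvariety of a projective space, of dimension $d$ and degree $\delta$. Let $R$ be the product of the rational primes that ramify in $k$ or lie below a place of bad reduction of $X$.

\begin{Thm}\label{main}
Given $d,\delta,n$, there are positive integers $C,c,c_0$ with the following property. For every number field $k$ of degree at most $n$, every $X/k$ of type $(d,\delta)$ and every $1\le m\le d$, the cokernel of \eqref{res} has order at most
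\[ C\cdot R^{\,c}. \]
More precisely, let $K/k$ be the extension cut out by the Galois action on the rational cohomology classes of codimension $m$ cycles, and let $h_K$ be its class number. Then the cokernel is killed by
\[ c_0\cdot h_K\cdot R^m\cdot\prod_{w\mid R}(\mathrm Nw-1), \]
where $w$ runs over primes of $K$.
\end{Thm}

\noindent This gives uniform bounds, at all primes at once, over bases of any dimension.

\begin{Cor}\label{family}
Let $S$ be a proper variety over a number field $k$, and let $\mathcal X\subset\mathbb P^N_S$ be a closed subscheme, smooth over $S$ with geometrically connected fibres. Then the cokernel of $Br^m(\mathcal X_s)\to Br^m(\overline{\mathcal X}_s)^{G_k}$ has order bounded independently of $s\in S(k)$.
\end{Cor}

\noindent Next we let the field grow. Say that $X$ is \emph{semistable at} a finite place $v$ if $H^{2m}(\Xb,\Q_\ell)$ is semistable at $v$ for every $\ell$. For $v\nmid\ell$ this means that inertia acts unipotently, and for $v\mid\ell$ it is meant in Fontaine's sense. Places of semistable reduction have this property.

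\begin{Thm}\label{uniform}
Given $d,\delta,n$, there is a constant $C$ with the following property. Let $k\subset L$ be number fields of degree at most $n$, and let $X/k$ have type $(d,\delta)$. Let $L_0/k$ be the largest subextension of $L/k$ that is unramified at every finite place where $X$ is semistable. Then
\[ \big[\,Br^m(\Xb)^{G_L}:Br^m(\Xb)^{G_{L_0}}\,\big]\le C. \]
In particular, if $k=\Q$ and $X$ is semistable everywhere, then $Br^m(\Xb)^{G_\Q}$ has index at most $C$ in $Br^m(\Xb)^{G_L}$.
\end{Thm}

\noindent This constant depends neither on the height nor on the bad primes of $X$, although the two groups being compared are not known to be finite. Our last result extends the descent theorem of \cite{CTS,Di} to all finite extensions at once.

\begin{Thm}\label{growth}
Let $X$ be a smooth, projective, geometrically connected variety over a number field $k$. There is a finite extension $k'/k$ with the following property. For every $\varepsilon>0$ there is $C_\varepsilon$ such that, for every finite extension $L/k'$, the cokernel of
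\[ Br^m(X_{k'})\longrightarrow Br^m(\Xb)^{G_L} \]
is finite, of exponent at most $C_\varepsilon[L:k']^{1+\varepsilon}$. In general the power $1+\varepsilon$ cannot be replaced by one smaller than $1$.
\end{Thm}

\noindent Thus, if the image of $Br^m(X_{k'})$ in $Br^m(\Xb)$ is finite, then every $Br^m(\Xb)^{G_L}$ is finite, of order polynomial in $[L:k]$. These results fall short of the finiteness of $Br^m(\Xb)^{G_k}$ itself, and they give no new case of the Tate conjecture. We also do not know how to remove $R$ from Theorem \ref{main}.

The plan is as follows. As in \cite{CTS,Di}, the essential obstruction to descending a class is a cocycle with values in the algebraic classes tensored with $\Q/\Z$. Over $K$ this cocycle is a character. Instead of splitting off the algebraic classes with an intersection pairing, we bound the ramification of this character and apply class field theory. The main point is to control the $\ell$-primary part above $\ell$, uniformly in $\ell$. Section 1 does this by integral $\ell$-adic Hodge theory, and supplies the local statements for the other two theorems. Section 2 makes the degeneration argument of \cite{Di} uniform. Section 3 contains the proofs of the theorems.

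\subsection*{Acknowledgements}
The reduction in Section 2 follows \cite{Di} and rests on Deligne's criterion \cite{De}. The use of tame inertia goes back to Serre \cite{Se1}. Its combination with Jordan's theorem and class field theory is taken from \cite{Se2}. The general idea of bounding Galois-fixed torsion through inertia and class field theory is in the spirit of Katz--Lang and Ribet \cite{KL}.

\subsection*{Notation}
Number fields are subfields of $\overline\Q\subset\CC$. We write $G_k$ for the absolute Galois group of a field $k$, and $\Xb$ for the base change of $X$ to an algebraic closure. Cohomology of schemes is \'etale, and $1\le m\le d$. A quantity is \emph{bounded} if it is bounded in terms of $d,\delta,n$ alone.

Let $h$ be the hyperplane class. A complex variety of type $(d,\delta)$ projects isomorphically into $\mathbb P^{2d+1}$, so these varieties form a bounded family. By Ehresmann's theorem, the pairs $(X(\CC),h)$ fall into finitely many topological types. We often use that a subquotient of $(\Q/\Z)^b$ killed by $a$ has order at most $a^b$.

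\section{Preliminary Results}

\subsection{Torsion semistable modules}
In \S\S1.1--1.2, $F$ is a finite extension of $\Q_\ell$ or of the completion $\breve\Q_\ell$ of its maximal unramified extension. We write $e$ for its absolute ramification index and $I_F$ for its inertia group.

\begin{Def}
A finite $\Z_\ell[G_F]$-module is \emph{$m$-semistable} (resp. \emph{$m$-crystalline}) if it is a quotient of a stable lattice in a semistable (resp. crystalline) representation with Hodge--Tate weights in $[-m,m]$.

A character $I_F\to\overline\FF_\ell^{\,\times}$ has \emph{amplitude at most $a$} if it equals $\theta_r^{\,n_0+n_1\ell+\dots+n_{r-1}\ell^{r-1}}$ with all $|n_i|\le a$, where $\theta_r$ is a fundamental character of some level $r$.
\end{Def}

\noindent Both classes of modules contain the trivial modules. They are stable under subquotients, direct sums and enlargement of $F$. The level $r$ may always be replaced by a multiple. We need the following known facts.

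\begin{Thm}\label{facts}
With this terminology:
\begin{enumerate}[label=(\alph*)]
\item\label{limit} Let $F/\Q_\ell$ be finite and let $T$ be a finite free $\Z_\ell$-representation of $G_F$. If every $T/\ell^s$ is $m$-semistable, then $T[1/\ell]$ is semistable.
\item\label{sen} A semistable representation whose Hodge--Tate weights are all $0$ is unramified.
\item\label{weights} If $2em<\ell-1$, the characters of $I_F$ in the Jordan--H\"older factors of an $m$-semistable module have amplitude at most $em$.
\item\label{fl} Let $e=1$ and $2m<\ell-1$. If $I_F$ acts trivially on the Jordan--H\"older factors of an $m$-crystalline module, then it acts trivially on the module.
\end{enumerate}
\end{Thm}
\begin{proof}
Up to a twist, \ref{limit} is the main theorem of \cite{L1}. In \ref{sen}, inertia has finite image by \cite{Sen}, hence trivial image by semistability. Statement \ref{weights} is the bound $[0,2em]$ on tame inertia weights given by \cite{Ca} and \cite{L2}, twisted by the $m$-th power of the cyclotomic character $\theta_1^e$. For \ref{fl}, take $F=\breve\Q_\ell$ and apply \cite{FL}. The Fontaine--Laffaille module has a single filtration jump, because its Jordan--H\"older factors all have the same one. Over $\overline\FF_\ell$ such a module is a direct sum of cyclic modules with generators fixed by the divided Frobenius, so the representation is trivial.
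\end{proof}

\begin{Lem}\label{order}
A non-trivial character of amplitude at most $a$ has order at least $(\ell-1)/a$.
\end{Lem}
\begin{proof}
It equals $\theta_r^t$ with $0<|t|\le a(\ell^r-1)/(\ell-1)$, and its order times $t$ is a multiple of $\ell^r-1$.
\end{proof}

\begin{Lem}\label{tame}
Let $e=1$ and $4m<\ell-1$. Let $B$ be an $m$-crystalline module on which $I_F$ acts through a group of order prime to $\ell$. Then $I_F$ fixes $\ell B$, and every non-trivial $I_F$-orbit in $B$ has at least $(\ell-1)/m$ elements.
\end{Lem}
\begin{proof}
We may take $F=\breve\Q_\ell$. Let $\cO=W(\FF_{\ell^r})$, with $r$ sufficiently divisible. Then $B\otimes\cO$ is a sum of modules $\cO/\ell^s$, on each of which $I_F$ acts by a Teichm\"uller character $\eta$. By Theorem \ref{facts}\ref{weights}, $\eta$ lifts $\theta_r^{\sum n_i\ell^i}$ with $|n_i|\le m$. The claim about orbits now follows from Lemma \ref{order}.

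It remains to show that $s\ge2$ forces $\eta=1$. Let $\lambda:I_F\to\cO^\times$ be the Lubin--Tate character, which is surjective and lifts $\theta_r$. Let $\varphi$ be the Frobenius of $\cO$. The character $\psi=\prod_i(\varphi^i\circ\lambda)^{n_i}$ is crystalline with weights in $[-m,m]$, and $\psi\equiv\eta \bmod \ell$. So $(\cO/\ell^s)(\eta\psi^{-1})$ is $2m$-crystalline with trivial Jordan--H\"older factors. By Theorem \ref{facts}\ref{fl}, $\psi\equiv\eta\bmod\ell^s$.

Suppose that $s\ge2$, and evaluate this congruence where $\lambda$ takes the value $1+\ell z$. We get $\sum_i n_iz^{\ell^i}=0$ for all $z\in\FF_{\ell^r}$. Hence $\ell$ divides every $n_i$, so all $n_i$ vanish.
\end{proof}

\subsection{Some unramifiedness results}
When $F$ is ramified or the module is only semistable, we use the following substitute for Theorem \ref{facts}\ref{fl}.

\begin{Lem}\label{breuil}
Let $2em<\ell-1$. Let $\chi:G_F\to\Z/\ell^s$ be a character such that the representation $\left(\begin{smallmatrix}1&\chi\\0&1\end{smallmatrix}\right)$ on $(\Z/\ell^s)^2$ is $m$-semistable. Then $\ell^m\chi$ is unramified.
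\end{Lem}
\begin{proof}
We may assume that the residue field is $\overline\FF_\ell$, and must then show that $\ell^m\chi=0$. We first recall Breuil modules. Put $W=W(\overline\FF_\ell)$, and let $E\in W[u]$ be the Eisenstein polynomial of a uniformizer $\pi$. Let $S$ be the $\ell$-adically completed divided power envelope of $W[u]$ along $E$. It carries its divided power filtration, the Frobenius $\varphi$ with $\varphi(u)=u^\ell$, and the derivation $N=-u\,d/du$. For $i<\ell$ put $\varphi_i=\ell^{-i}\varphi$ on $\Fil^iS$. The element $\gamma=\varphi_1(E)$ is a unit.

A torsion Breuil module of weight $2m$ is a finite sum $\cM$ of modules $S/\ell^j$ with three further data. These are a submodule $\Fil\cM\supset\Fil^{2m}S\cdot\cM$, a $\varphi$-semilinear map $\phi:\Fil\cM\to\cM$ whose image generates $\cM$, and an operator $N$ satisfying the Leibniz rule. One requires
\begin{gather}
\phi(ay)=\gamma^{-2m}\varphi_{2m}(a)\,\phi(E^{2m}y)\qquad(a\in\Fil^{2m}S,\ y\in\cM),\label{ax1}\\
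EN(\Fil\cM)\subset\Fil\cM,\qquad \phi\circ EN=\gamma N\circ\phi.\label{ax2}
\end{gather}
For $2em<\ell-1$, Caruso \cite{Ca} shows that these modules form an abelian category, in which exact sequences are exact on $\cM$ and on $\Fil\cM$. He also shows that the functor to $G_F$-modules is exact and fully faithful, with image stable under subquotients. By Liu \cite{L2}, the image contains $B(m)$ for every $m$-semistable $B$.

Write $S_s=S/\ell^s$. The module $\Z/\ell^s(m)$ corresponds to $\cM_0=(S_s,\Fil^mS_s,\varphi_m,N)$. So $\chi$ corresponds to an extension
\[ 0\to\cM_0\to\cM\to\cM_0\to0 \]
killed by $\ell^s$. Let $e_1$ be the generator of the submodule, and let $e_2$ lift the generator of the quotient. Then $Ne_2\in S_se_1$, and there is $f\in S_s$ with $z=E^me_2+fe_1\in\Fil\cM$. The class of $f$ in
\[ S_s/\Fil^mS_s=W[u]/(\ell^s,E^m) \]
depends only on the extension. Multiplying the extension by an integer multiplies this class by the same integer.

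We claim that $\ell^m$ kills this class. Put $\Theta(f)=EN(f)-mN(E)f$. Then
\[ EN(z)-mN(E)z=E^{m+1}Ne_2+\Theta(f)e_1, \]
so $\Theta(f)\in\Fil^mS_s$ by \eqref{ax2}. The $W$-linear operator $\Theta$ preserves the $E$-adic filtration of $W[u]/E^m$. On the $j$-th graded piece, $0\le j<m$, it is multiplication by $(m-j)\pi E'(\pi)$. This is $\ell$ times a unit, because $m<\ell$ and $F$ is tamely ramified. Hence $\ell^m\Theta^{-1}$ preserves $W[u]/E^m$, and the claim follows.

It remains to see that an extension with $f=0$ splits. Since $\Fil^mS=E^mS+\Fil^{2m}S$, in this case $\Fil\cM=\Fil^mS\cdot\cM$. The map $\Phi(y)=\gamma^{-m}\phi(E^my)$ is $\varphi$-semilinear, fixes $e_1$, and fixes $e_2$ modulo $e_1$. Now $\varphi-1$ is surjective on $S_s$: it is surjective on $W/\ell^s$, and $\varphi$ is locally nilpotent on the kernel of evaluation at $u=0$. So we may change $e_2$ to arrange $\Phi(e_2)=e_2$. Together with \eqref{ax1}, this gives $\phi(ae_2)=\varphi_m(a)e_2$ for all $a\in\Fil^mS$.

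Finally, write $Ne_2=ge_1$. Apply the identity in \eqref{ax2} to $E^me_2$ and compare coefficients of $e_1$. The result is $g=\ell\varphi(g)$, so $g=0$. Thus $S_se_2$ is a complement to $S_se_1$ as a Breuil module.
\end{proof}

\begin{Prop}\label{local}
Given $m$ and $n$, there is an integer $c_1\ge1$, independent of $\ell$, with the following property. Let $F/\Q_\ell$ have degree at most $n$, and let $x$ be an element of an $m$-semistable module $B$.
\begin{enumerate}[label=(\alph*)]
\item\label{local-a} If a subgroup of index at most $n$ in $G_F$ fixes $x$, then $I_F$ fixes $c_1x$.
\item\label{local-b} If $(\sigma-1)x\in B^{G_F}$ for all $\sigma\in G_F$, then $I_F$ fixes $c_1\ell^mx$.
\end{enumerate}
\end{Prop}
\begin{proof}
We first show that no constant is needed when $\ell>2mn\cdot n!+1$. In case \ref{local-a}, $G_F$ acts on the module generated by $x$ through a group of order dividing $n!$. By Theorem \ref{facts}\ref{weights} and Lemma \ref{order}, $I_F$ acts trivially on its Jordan--H\"older factors. As $\ell\nmid n!$, it fixes $x$.

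In case \ref{local-b}, $\chi(\sigma)=(\sigma-1)x$ is a homomorphism $G_F\to B^{G_F}$. Let $\ell^s$ kill $B$. For any homomorphism $\lambda:B^{G_F}\to\Z/\ell^s$, the extension defined by $\lambda\circ\chi$ is a subquotient of $B\oplus(\Z/\ell^s)^2$. By Lemma \ref{breuil}, $\ell^m\lambda\circ\chi$ is unramified. Such $\lambda$ separate points, so $\ell^m\chi$ is unramified.

Only finitely many $\ell$ and $F$ remain, so we may fix them. In case \ref{local-a}, let $P=\Z_\ell[\Gamma]$, where $\Gamma$ is the finite Galois group of the compositum of all extensions of $F$ of degree at most $n$. In case \ref{local-b}, let $P$ be the quotient of $\Z_\ell[[G_F]]$ by the closure of the square of its augmentation ideal. In both cases $P$ is finitely generated over $\Z_\ell$; in case \ref{local-b} this is local class field theory. There is an equivariant map $P\to B$ sending $1$ to $x$.

Let $\mathfrak a$ be the intersection of the open submodules $\mathfrak b\subset P$ for which $P/\mathfrak b$ is $m$-semistable. This family is stable under finite intersections. By compactness, every open submodule containing $\mathfrak a$ contains some $\mathfrak b$. So all finite quotients of $P/\mathfrak a$ are $m$-semistable, and $(P/\mathfrak a)[1/\ell]$ is semistable by Theorem \ref{facts}\ref{limit}. Its Jordan--H\"older factors have finite image, so its weights are $0$, and it is unramified by Theorem \ref{facts}\ref{sen}.

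Hence $(\sigma-1)(P/\mathfrak a)$ lies in the finite torsion subgroup of $P/\mathfrak a$ for every $\sigma\in I_F$. The map $P\to B$ factors through $P/\mathfrak a$, which depends on neither $B$ nor $x$. The order of its torsion subgroup is therefore a suitable constant.
\end{proof}

\subsection{Two further lemmas}

\begin{Lem}\label{sst}
Let $X$ have type $(d,\delta)$ over a finite extension $F$ of $\Q_p$. There is an extension $F'/F$, of degree bounded in terms of $d$ and $\delta$, over which $H^i(\Xb,\Q_\ell)$ is semistable for all $i$ and all $\ell$, including $\ell=p$.
\end{Lem}
\begin{proof}
Choose smooth successive hyperplane sections $X=X_d\supset\dots\supset X_0$ over $F$, and a prime $q\in\{3,5\}$ other than $p$. Let $F'$ be cut out by the Galois action on the reductions modulo $q$ of all the lattices $H^i(\Xb_j,\Z_q)/\mathrm{tors}$. Its degree is bounded. An element $\sigma\in I_{F'}$ is quasi-unipotent on these lattices and trivial modulo $q$, hence unipotent.

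By Ochiai \cite[Theorems B and D]{Oc}, the alternating sum of the traces of $\sigma$ on the $H^i(\Xb_j,\Q_\ell)$ is independent of $\ell$, where for $\ell=p$ the trace is taken on $D_{\mathrm{pst}}$. So this sum is the Euler characteristic of $\Xb_j$ for every $\ell$.

Now use induction on $j$. For $i\ne j$, $H^i(\Xb_j,\Q_\ell)$ is semistable over $F'$ by weak Lefschetz and Poincar\'e duality. So the trace of $\sigma$ in degree $j$ equals the $j$-th Betti number. Its eigenvalues are roots of unity, hence all equal to $1$. This proves semistability in degree $j$; for $\ell=p$ we use that inertia acts on $D_{\mathrm{pst}}$ through a finite group.
\end{proof}

\begin{Lem}\label{prol}
Let $g\in GL_b(\Z_\ell)$. Suppose either that $g\equiv1\bmod\ell^2$, or that $\ell>2b$ and $g$ is unipotent modulo $\ell$. If $g^{\ell^j}$ fixes $x\in(\Q_\ell/\Z_\ell)^b$, then $g$ fixes $\ell^jx$.
\end{Lem}
\begin{proof}
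Write $g=1+\nu$. In both cases $\nu^{\ell-1}\equiv0\bmod\ell^2$. Hence
\[ 1+g+\dots+g^{\ell-1}=\ell+\tbinom{\ell}{2}\nu+\dots+\nu^{\ell-1} \]
is $\ell$ times an invertible matrix. The powers of $g$ satisfy the same hypothesis, so $g^{\ell^j}-1$ is an invertible matrix times $\ell^j(g-1)$.
\end{proof}

\section{Higher Brauer groups}

\subsection{The geometric group}
Let $X$ have type $(d,\delta)$ over a number field $k$. Put
\[ H=H^{2m}(X(\CC),\Z(m))/\mathrm{tors}. \]
Let $A\subset H$ be the intersection of $H$ with the $\Q$-span of the classes of cycles on $\Xb$, and put
\[ T=H/A,\qquad M=T\otimes\Q/\Z=\textstyle\bigoplus_\ell M_\ell. \]
The group $G_k$ acts on $H\otimes\widehat\Z$ and preserves $A$. It acts on $A$ through the finite group $\mathrm{Gal}(K/k)$, with $K$ as in Theorem \ref{main}. By Minkowski's bound for finite subgroups of $GL(A)$, the degree $[K:k]$ is bounded. Since $A$ embeds in $H\otimes\Z_\ell$ for every $\ell$, the extension $K/k$ is unramified at the places of good reduction. At places above $\ell$, the Hodge--Tate weights of $H\otimes\Q_\ell$ lie in $[-m,m]$.

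The following standard description comes from \cite{GL}; see \cite{RS} and \cite[\S2.1]{Di}.

\begin{Thm}\label{bock}
For $Y=X$ and $Y=\Xb$ there are compatible surjections $H^{2m}(Y,\Q/\Z(m))\to Br^m(Y)$. For $Y=\Xb$ the kernel is $A\otimes\Q/\Z$. Consequently there is an exact sequence of $G_k$-modules
\begin{equation}\label{seq} 0\to M\to Br^m(\Xb)\to H^{2m+1}(X(\CC),\Z(m))_{\mathrm{tors}}\to0. \end{equation}
\end{Thm}

\noindent The rank of $T$ and the order of the last term of \eqref{seq} are bounded.

\subsection{A uniform degeneration}

\begin{Lem}\label{edge}
There is an integer $c_2\ge1$, depending only on $d$ and $\delta$, that kills the cokernel of
\[ H^{2m}(X,\Q/\Z(m))\to H^{2m}(\Xb,\Q/\Z(m))^{G_k}. \]
\end{Lem}
\begin{proof}
Take the product, over all pairs $(k,X)$ with $X$ of type $(d,\delta)$, of the Hochschild--Serre spectral sequences with coefficients in $\Q/\Z(j)$. Call it $E_r^{p,q}(j)$, and view it in the quotient of the category of abelian groups by the Serre subcategory of groups of finite exponent. It suffices to show that all differentials vanish in this quotient.

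Cup product with $h$ commutes with the differentials. By hard Lefschetz and the finiteness of the number of topological types, the maps
\[ h^i:H^{d-i}(\Xb,\Q/\Z(j))\to H^{d+i}(\Xb,\Q/\Z(j+i)) \]
have kernels and cokernels of bounded order. So $h^i:E_2^{p,d-i}(j)\to E_2^{p,d+i}(j+i)$ is an isomorphism in the quotient category.

We now argue as in \cite{De}. Suppose that $E_r=E_2$, and let $P\subset E_r^{p,d-i}(j)$ be the kernel of $h^{i+1}$. The operator $h^{i+r-1}$ kills $P$ and is injective on the target $E_r^{p+r,d-i-r+1}(j)$ of $d_r$. So $d_r(P)=0$. By the Lefschetz decomposition, $d_r=0$.
\end{proof}

\begin{Cor}\label{reduce}
Let $\beta\in M^{G_k}$, and let $x\in H\otimes\Q/\Z$ lift $\beta$. Then
\[ \chi:G_K\to A\otimes\Q/\Z,\qquad\chi(\sigma)=(\sigma-1)x, \]
is a continuous homomorphism. If an integer $a$ kills $\chi$, then $c_2[K:k]\,a\beta$ lies in the image of $Br^m(X)$.
\end{Cor}
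\begin{proof}
The map $\chi$ is a cocycle with values in a trivial $G_K$-module, hence a homomorphism. If $a\chi=0$, then $G_K$ fixes $ax$. The trace of $ax$ from $K$ to $k$ is then a $G_k$-invariant lift of $[K:k]\,a\beta$. Now apply Lemma \ref{edge} and Theorem \ref{bock}.
\end{proof}

\section{Proofs of main results}

\subsection{Proof of Theorem \ref{main} and Corollary \ref{family}}
Let $\beta$, $x$ and $\chi$ be as in Corollary \ref{reduce}, and write $x_\ell$ and $\chi_\ell$ for the $\ell$-primary components. Let $w$ be a prime of $K$ above $p$, with inertia group $I_w$. We bound $\chi_\ell|_{I_w}$ in four cases.
\begin{enumerate}[label=(\roman*)]
\item Suppose $p\ne\ell$ and $p\nmid R$. Then $H\otimes\Z_\ell$ is unramified at $w$, so $\chi_\ell|_{I_w}=0$.
\item Suppose $p\ne\ell$ and $p\mid R$. By local class field theory, $\mathrm Nw-1$ kills $\chi_\ell|_{I_w}$.
\item Suppose $p=\ell$, $\ell\nmid R$ and $\ell>2m+1$. Then $K_w/\Q_\ell$ is unramified and $H\otimes\Q_\ell$ is crystalline at $w$. The $G_{K_w}$-module generated by $x_\ell$ is $m$-crystalline with trivial Jordan--H\"older factors. By Theorem \ref{facts}\ref{fl}, $\chi_\ell|_{I_w}=0$.
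\item Suppose $p=\ell$, and either $\ell\mid R$ or $\ell\le2m+1$. By Lemma \ref{sst}, $H\otimes\Q_\ell$ is semistable over an extension $F'/K_w$ with $[F':\Q_\ell]$ bounded. Proposition \ref{local}\ref{local-b} shows that a bounded multiple of $\ell^m$ kills $\chi_\ell|_{I_{F'}}$. Since $I_{F'}$ has bounded index in $I_w$, a bounded multiple of $\ell^m$ also kills $\chi_\ell|_{I_w}$.
\end{enumerate}
So there is an integer $c_3$, depending only on $d,\delta,n$, such that
\[ c_3R^m\prod_{w\mid R}(\mathrm Nw-1)\cdot\chi \]
is unramified at every finite place. This character factors through the narrow class group of $K$, which is killed by $2h_K$. Corollary \ref{reduce} and \eqref{seq} now give the second assertion of the theorem.

The degree $n'=[K:\Q]$ is bounded and $K/\Q$ is unramified outside $R$. The standard bound for the different gives $|\Delta_K|\le(n'R)^{n'}$, and Minkowski's theorem bounds $h_K/|\Delta_K|$ in terms of $n'$. Also $\prod_{w\mid R}\mathrm Nw\le R^{n'}$. So the exponent of the cokernel of \eqref{res} is at most a bounded multiple of $R^{m+2n'}$. This cokernel is a subquotient of $Br^m(\Xb)$, so \eqref{seq} gives the bound on its order.

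For Corollary \ref{family}, spread out $\mathcal X\to S$ to a smooth projective family over a proper $\cO_k[1/a]$-scheme. Every $s\in S(k)$ extends to an $\cO_k[1/a]$-point, so $R$ divides $a\Delta_k$ for every fibre $\mathcal X_s$. The fibres have finitely many types, and Theorem \ref{main} applies. \qed

\begin{Rem}
If $k=\Q$ and $X$ is semistable everywhere, then $K/\Q$ is unramified at all primes, so $K=\Q$. Let $\ell$ be a prime not dividing $c_0$. Then every $\ell$-primary invariant class descends, unless $\ell$ divides $p(p-1)$ for some prime $p$ of bad reduction. Note also that the proof uses no non-degenerate pairing on $A$; in \cite{Di} such a pairing is supplied by absolute Hodge classes.
\end{Rem}

\subsection{Proof of Theorem \ref{uniform}}
Let $b$ be the rank of $T$, and let $x\in M_\ell^{G_L}$. Let $v$ be a place where $X$ is semistable, and let $I\subset G_k$ be any inertia group above $v$. The stabilizer of $x$ has index at most $n$ in the corresponding decomposition group.

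If $v\mid\ell$, then $I$ fixes $c_1x$ by Proposition \ref{local}\ref{local-a}. If $v\nmid\ell$, every $g\in I$ is unipotent on $T\otimes\Z_\ell$ and satisfies $g^{n!}x=x$. The operator $1+g+\dots+g^{n!-1}$ kills $(g-1)x$ and has determinant $(n!)^b$. So $g$ fixes $(n!)^bx$.

Thus $c_1(n!)^bx$ is fixed by $G_L$ and by all these inertia groups. Together they generate $G_{L_0}$. Hence $c_1(n!)^b$ kills $M^{G_L}/M^{G_{L_0}}$, and this group has bounded order. We conclude by \eqref{seq}. For the last assertion, $\Q$ has no non-trivial extension unramified at all primes. \qed

\subsection{Proof of Theorem \ref{growth}}
Here constants may depend on $X$. Let $b$ be the rank of $T$, and let $\rho_\ell$ be the representation on $T\otimes\Z_\ell$. We choose $k'$ in three steps.

First choose a finite extension $k_1/k$ over which $X$ is semistable everywhere and the Zariski closure of every $\rho_\ell(G_{k_1})$ is connected. The first condition can be met by Lemma \ref{sst}. The second can be met by Serre's theorem that the component group of a compatible system does not depend on $\ell$ (see \cite[Proposition 6.14]{LP}), applied to the system $H\otimes\Q_\ell$.

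Next, by Jordan's theorem there is $J$ such that every subgroup of $GL_b(\FF_\ell)$ of order prime to $\ell$ has an abelian normal subgroup of index at most $J$. Let $k_2$ be the compositum of all finite Galois extensions of $k_1$ that are unramified at all finite places and whose group has an abelian normal subgroup of index at most $J$. By the Hermite--Minkowski theorem and class field theory, $k_2/k_1$ is finite.

Finally, the $\rho_\ell$ have bounded dimension, are unramified outside $\ell$ and a fixed finite set, and over $k_2$ have pro-$\ell$ inertia at places not dividing $\ell$. So Serre's independence theorem \cite{Se2} gives a finite extension $k'/k_2$ for which
\begin{equation}\label{indep} G_{k'}\to\prod_\ell\rho_\ell(G_{k'})\quad\text{is surjective.}\end{equation}

For $x\in M$, let $D(x)$ be the size of its $G_{k'}$-orbit, and let $o(x)$ be its order in $M/M^{G_{k'}}$. We claim that there is $c_4\ge1$ such that
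\begin{equation}\label{claim} o(x)\le c_4D(x)\qquad\text{for all }\ell\text{ and all }x\in M_\ell.\end{equation}

Put $\Pi'=\rho_\ell(G_{k'})$. We first treat a fixed $\ell$. Let $\Pi_0\subset\Pi'$ be the subgroup of elements congruent to $1$ modulo $\ell^2$, and let $\ell^j$ be the largest power of $\ell$ not exceeding $D(x)$. For $g\in\Pi_0$, the orbit of $x$ under $g$ has $\ell$-power size, so $g^{\ell^j}x=x$. By Lemma \ref{prol}, $\Pi_0$ fixes $\ell^jx$. By connectedness, $\Pi_0$ and $\Pi'$ have the same invariants in $T\otimes\Q_\ell$, so $M_\ell^{\Pi_0}/M_\ell^{\Pi'}$ is finite. This gives \eqref{claim} with a constant depending on $\ell$.

We may therefore assume that $\ell>\max(2b,\,4m+1,\,[k':k_1])$, that $\ell$ is unramified in $k'$, and that $X$ has good reduction above $\ell$. Let $\Pi=\rho_\ell(G_{k_1})$, and let $\Pi^+$ be the subgroup generated by the elements that are unipotent modulo $\ell$. It is open and normal, of index prime to $\ell$. It lies in $\Pi'$, because $[\Pi:\Pi']<\ell$.

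Let $\ell^j$ be the largest power of $\ell$ not exceeding $|\Pi^+x|$, and put $y=\ell^jx$. By Lemma \ref{prol}, $\Pi^+$ fixes $y$. Multiplication by $\ell^j$ maps $\Pi'x$ onto $\Pi'y$ with fibres of size at least $|\Pi^+x|$. Hence
\begin{equation}\label{orbit} D(x)\ge\ell^j\,|\Pi'y|.\end{equation}

Let $B$ be the finite module generated by $\Pi y$; the group $\Pi^+$ acts trivially on it. Let $B_0\subset B$ be the submodule fixed by all inertia groups of $G_{k_1}$ above $\ell$. The other inertia groups act unipotently, so through $\Pi^+$. Thus $B_0$ is unramified at all finite places. The image of $G_{k_1}$ in $\mathrm{Aut}(B_0)$ has order prime to $\ell$, so it acts faithfully on $B_0[\ell]$, which has dimension at most $b$. By the choice of $k_2$, the group $G_{k'}$ fixes $B_0$.

If $y\in B_0$, then $o(x)\le\ell^j\le D(x)$. Otherwise apply Lemma \ref{tame} to $B$ and to the inertia groups above $\ell$, all of which lie in $G_{k'}$. It gives $\ell y\in B_0$ and $|\Pi'y|\ge(\ell-1)/m$. By \eqref{orbit}, $o(x)\le\ell^{j+1}\le2mD(x)$. This proves \eqref{claim}.

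Now let $x=\sum x_\ell\in M^{G_L}$. By \eqref{indep}, $\prod_\ell D(x_\ell)=D(x)\le[L:k']$. If $o(x_\ell)>1$, then $D(x_\ell)\ge\ell/c_4$ by \eqref{claim}. So $o(x_\ell)\le D(x_\ell)^{1+\varepsilon}$ for all $\ell\ge c_4^{1+1/\varepsilon}$. Using \eqref{claim} at the finitely many other primes, we get
\[ o(x)=\prod_\ell o(x_\ell)\le C_\varepsilon[L:k']^{1+\varepsilon}. \]
An abelian group whose elements have bounded order contains an element whose order is the exponent. So the same bound holds for the exponent of $M^{G_L}/M^{G_{k'}}$. The required bound, and with it finiteness, follows from \eqref{seq} and Theorem \ref{main} applied to $X_{k'}$.

For the last assertion, take $m=1$ and let $X$ be the square of an elliptic curve with complex multiplication. Fix $\ell$ and any $k'$. Then $T$ has rank $2$, the group $\rho_\ell(G_{k'})$ is an $\ell$-adic Lie group of dimension $1$, and $M_\ell^{G_{k'}}$ is finite. The field $L_s$ cut out by $M[\ell^s]$ has degree $O(\ell^s)$ over $k'$, while the cokernel for $L_s$ has exponent at least $\ell^s/|M_\ell^{G_{k'}}|$. \qed

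\end{document}
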